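# A short proof of Rado's theorem over integral domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Byszewski and Krawczyk proved that a homogeneous linear system over an infinite integral domain is partition regular if and only if it satisfies the columns condition. Their proof of necessity uses regular local rings, a result on excellent rings, a tower of discrete valuations and a compactness reduction. We give a one-page proof that uses none of these: we colour the fraction field by leading coefficients along an arbitrary maximal chain of submodules. We also include short proofs of sufficiency and of their companion theorem on noetherian modules.

## 1. Introduction

Rings are commutative with 1. Let $A$ be a $k\times l$ matrix over a ring $R$. It is *partition regular* over an $R$-module $M$ if every finite colouring of $M$ admits a nonzero $x\in M^l$ with $Ax=0$ and all $x_i$ of the same colour. Since $0$ can be given its own colour, it is equivalent to colour $M\setminus\{0\}$ and ask for a monochromatic solution there.

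Suppose that $R$ is an integral domain with fraction field $K$, and let $c_1,\dots,c_l\in K^k$ be the columns of $A$. For $I,J\subseteq[l]=\{1,\dots,l\}$ put
$$c_I=\sum_{i\in I}c_i,\qquad V_J=\operatorname{span}_K\{c_j:j\in J\},\qquad V_\emptyset=0.$$
The matrix satisfies the *columns condition* if there is a partition $[l]=I_0\cup\dots\cup I_m$ such that
$$c_{I_s}\in V_{I_0\cup\dots\cup I_{s-1}}\qquad(0\le s\le m).\tag{1}$$
For $s=0$ this says that $c_{I_0}=0$.

**Theorem 1** (Byszewski–Krawczyk [3, Theorem 3.7]). *A matrix over an infinite integral domain $R$ is partition regular over $R$ if and only if it satisfies the columns condition.*

### Previous work

Rado proved Theorem 1 for $\mathbb Z$ [8] and for subrings of $\mathbb C$ [9]. Deuber [5] treated integer matrices over abelian groups. Bergelson, Deuber and Hindman [1] treated vector spaces over finite fields. Sufficiency for all infinite domains follows from a theorem of Bergelson, Deuber, Hindman and Lefmann [2, Theorem 2.4].

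The contribution of [3] to Theorem 1 is necessity in every characteristic, and theirs is the only earlier proof in this generality that I know of. Leader and Russell [7] later simplified and extended the results of [3] on *inhomogeneous* systems, but they do not treat Theorem 1.

### What is new

The main contribution here is the proof of necessity in Section 2. In [3], Rado's "last nonzero digit" colouring is generalised by means of iterated valuations, and constructing these is what requires a regular local ring. Our observation is that the digit need not be multiplicative. It only has to be *linear on each level of a filtration*. Every module over a local ring has such a filtration, because the residue field is the only simple module.

| Step in [3] | Replacement here |
|---|---|
| Find a maximal ideal with regular localisation, quoting the theory of excellent rings (Lemma 3.5) | Take any maximal ideal |
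| Build a tower of discrete valuations from regular parameters | Take any maximal chain of submodules |
| Induct on the Krull dimension (Lemma 3.4) | Apply one linear map |
| Reduce by compactness to a finitely generated field (Lemma 3.6) | Colour $K$ directly |
| Build the partition inductively from generic linear forms | Read it off from one monochromatic solution |

We retain Rado's idea of sorting the coordinates of a solution by level, and the idea from [3] of using a finite residue field of a finitely generated subring. Maximal chains of submodules are a standard generalisation of composition series.

Beyond Zorn's lemma and elementary algebra, necessity uses only the following textbook form of the Nullstellensatz. It is also used in [3], and we prove it in the Appendix.

**Fact.** *A field that is finitely generated as a ring is finite.*

For completeness, Section 3 derives sufficiency from the Hales–Jewett theorem, whereas [3] quotes it from [2]. No novelty is claimed for the method there. Section 4 gives a shorter proof of the companion theorem of [3] on modules, and is not needed for Theorem 1.

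## 2. Necessity

**Proposition 2.** *Let $A$ be a matrix over a field $K$. There is a finite colouring of $K^*$ such that, if $Ax=0$ has a monochromatic solution, then $A$ satisfies the columns condition.*

Restricting this colouring to $R\setminus\{0\}$ proves necessity in Theorem 1.

*Proof.* **The colours.** For each pair $I,J\subseteq[l]$ with $c_I\notin V_J$, choose a $K$-linear form $f_{I,J}\colon K^k\to K$ with
$$f_{I,J}(V_J)=0,\qquad f_{I,J}(c_I)=1.\tag{2}$$
Let $D$ be the subring of $K$ generated by the finitely many elements $f_{I,J}(c_i)$, $i\in[l]$, and let $\mathfrak m$ be any maximal ideal of $D$. By the Fact, the field $F=D/\mathfrak m$ is finite. The ring
$$O=\{a/b: a\in D,\ b\in D\setminus\mathfrak m\}\subseteq K$$
is local, with residue field $F$. Every simple $O$-module is isomorphic to the quotient of $O$ by a maximal ideal, and hence to $F$.

**The colouring.** By Zorn's lemma, choose a maximal chain $\mathcal C$ of $O$-submodules of $K$. It contains $0$ and $K$. A *jump* is a pair $L\subsetneq U$ of consecutive members of $\mathcal C$. The jumps are totally ordered, with $(L',U')$ below $(L,U)$ when $U'\subseteq L$.

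By maximality, no submodule lies strictly between the two members of a jump, so $U/L$ is simple. For each jump, fix an $O$-linear map
$$\lambda_{L,U}\colon U\to F\quad\text{with kernel }L.$$

Every $x\in K^*$ lies in $U\setminus L$ for exactly one jump $(L,U)$. Indeed, let $L$ be the union of the members of $\mathcal C$ omitting $x$, and let $U$ be the intersection of those containing $x$. These are submodules with $L\subseteq U$ and $x\in U\setminus L$. Every member of $\mathcal C$ is contained in $L$ or contains $U$. So $L$ and $U$ belong to $\mathcal C$ by maximality, and they are consecutive. Uniqueness follows from the ordering of the jumps.

Call this jump the *level* of $x$, and give $x$ the colour $\lambda_{L,U}(x)\in F^*$.

**The partition.** Suppose that $\sum_i x_ic_i=0$, where all $x_i\in K^*$ have the same colour $\gamma\in F^*$. Partition $[l]$ into classes $I_0,\dots,I_m$ according to the level of $x_i$, listed from the highest level to the lowest. We claim that (1) holds.

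Fix $s$, put $I=I_s$ and $J=I_0\cup\dots\cup I_{s-1}$, and suppose that $c_I\notin V_J$. Put $a_i=f_{I,J}(c_i)\in O$. Applying $f_{I,J}$ to the equation and using (2), we get
$$\sum_{i\notin J}a_ix_i=0,\qquad \sum_{i\in I}a_i=1.$$
Let $(L,U)$ be the common level of the $x_i$ with $i\in I$. The $x_i$ with $i\notin I\cup J$ have lower level, so they lie in $L$. Therefore
$$0=\lambda_{L,U}\Big(\sum_{i\notin J}a_ix_i\Big)=\sum_{i\in I}a_i\gamma=\gamma,$$
a contradiction. ∎

**Example.** For $K=\mathbb Q$ and $O=\mathbb Z_{(p)}$, the jumps are $p^{n+1}O\subsetneq p^nO$ with $n\in\mathbb Z$. The maps $p^nu\mapsto u\bmod p$ give Rado's original colouring.

## 3. Sufficiency

We use a version of Deuber's $(m,p,c)$-sets [4]. See Sanders [10, §2] for a recent treatment of these sets over fields.

Let $Q$ be a finite nonempty set. A *combinatorial line* in $Q^N$ is obtained by fixing the coordinates outside a nonempty set $S\subseteq[N]$ and letting those in $S$ take a common value, which ranges over $Q$.

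**Hales–Jewett theorem** [6]. *For every finite nonempty $Q$ and every $r\ge1$ there is an $N$ such that every $r$-colouring of $Q^N$ has a monochromatic combinatorial line.*

Let $K$ be an infinite field, and let $P\subseteq K$ be finite with $0\in P$. The *rows* of a tuple $y\in K^n$ are the sets
$$y_t+Py_{t+1}+\dots+Py_n\qquad(1\le t\le n).$$

**Lemma 3.** *Fix $r\ge1$. For every $n\ge0$ there is a finite set $Y_n\subseteq K^n$ of tuples whose rows avoid $0$, such that for every $r$-colouring of $K^*$ some $y\in Y_n$ has each of its rows monochromatic.*

Different rows are allowed to have different colours.

*Proof.* Let $Y_0$ consist of the empty tuple. Given $Y_n$, put
$$Q=\bigcup_{y\in Y_n}(Py_1+\dots+Py_n),$$
where an empty sum is $\{0\}$. Take $N$ from the Hales–Jewett theorem for $Q$ and $r$.

Choose $w_1,\dots,w_N\in K$ successively so that no nonempty subsum vanishes. Then choose $b\in K$ so that the map
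$$\pi\colon Q^N\to K,\qquad \pi(q)=b+\sum_j q_jw_j,$$
omits $0$. Each choice excludes only finitely many elements of the infinite field $K$.

The map $\pi$ sends each combinatorial line onto a set $a+dQ\subseteq K^*$, where $d=\sum_{j\in S}w_j\ne0$. Let $Y_{n+1}$ consist of the tuples
$$(a,dy_1,\dots,dy_n),$$
where $y\in Y_n$ and $(a,d)$ comes from one of the finitely many lines. The first row of such a tuple lies in $a+dQ$, and its other rows are $d$ times the rows of $y$. So all its rows avoid $0$.

Given an $r$-colouring $\chi$ of $K^*$, apply the Hales–Jewett theorem to $\chi\circ\pi$ to find $(a,d)$ with $a+dQ$ monochromatic. Then choose $y\in Y_n$ for the colouring $z\mapsto\chi(dz)$. Each row of $(a,dy_1,\dots,dy_n)$ is monochromatic. ∎

*Proof of sufficiency in Theorem 1.* By (1), for each $s\in\{0,\dots,m\}$ there is a vector $v_s\in K^l$ with $Av_s=0$ whose entries are $1$ on $I_s$ and $0$ on $I_{s+1}\cup\dots\cup I_m$. Let $P$ consist of $0$ and all entries of these vectors.

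Let $\chi$ be an $r$-colouring of $R$, extended arbitrarily to $K$, and put $n=rm+1$. Let $\delta\in R\setminus\{0\}$ be a common denominator for the finitely many elements in the rows of members of $Y_n$. Apply Lemma 3 to $z\mapsto\chi(\delta z)$ and multiply the resulting tuple by $\delta$. This gives a tuple $y$ whose rows are $\chi$-monochromatic subsets of $R\setminus\{0\}$.

Some $m+1$ of these rows, numbered $t_0<\dots<t_m$, have the same colour. Put $x=\sum_{s=0}^m y_{t_s}v_s$. Then $Ax=0$, and for $i\in I_s$ the entry
$$x_i=y_{t_s}+\sum_{u>s}(v_u)_i\,y_{t_u}$$
lies in row $t_s$. So $x$ is a monochromatic solution with entries in $R\setminus\{0\}$. ∎

This completes the proof of Theorem 1.

## 4. Noetherian modules

The second main result of [3] reduces noetherian modules to domains. It is proved there using primary decomposition, localisation and compactness. A single maximality argument suffices. Recall that an *associated prime* of $M$ is a prime ideal that is the annihilator of an element of $M$.

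**Theorem 4** ([3, Theorem 2.1]). *Let $M$ be a finitely generated module over a noetherian ring $R$. A matrix $A$ over $R$ is partition regular over $M$ if and only if it is partition regular over $R/\mathfrak p$ for some associated prime $\mathfrak p$ of $M$.*

*Proof.* Call a module *bad* if $A$ is not partition regular over it. The zero module is bad, and so are submodules of bad modules. Since $R/\mathfrak p$ embeds in $M$ for every associated prime $\mathfrak p$, the "if" part follows.

If a submodule $X'\subseteq X$ and the quotient $X/X'$ are bad, then $X$ is bad. Indeed, take colourings of their nonzero elements with no monochromatic solution, using disjoint sets of colours, and give each $x\in X\setminus X'$ the colour of $x+X'$. A monochromatic solution would either lie in $X'$ or project to one in $X/X'$. (This observation is from [3, Proposition 1.6].) In particular, finite direct sums of bad modules are bad.

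Suppose that $M$ is not bad. For an ideal $\mathfrak a$ put $M[\mathfrak a]=\{x\in M:\mathfrak ax=0\}$. Since $R$ is noetherian and $M[0]=M$, we can choose an ideal $\mathfrak p$ maximal subject to $N=M[\mathfrak p]$ not being bad. Then $\mathfrak p\ne R$. For each $a\notin\mathfrak p$, the kernel of multiplication by $a$ on $N$ is $M[\mathfrak p+Ra]$, which is bad.

The ideal $\mathfrak p$ is prime. Otherwise take $a,b\notin\mathfrak p$ with $ab\in\mathfrak p$. Multiplication by $a$ on $N$ has bad kernel, and its image lies in the bad module $M[\mathfrak p+Rb]$. So $N$ would be bad.

Let $T$ be the torsion submodule of $N$ over the domain $R/\mathfrak p$. It is finitely generated, so a single $a\notin\mathfrak p$ kills it, and hence $T$ is bad. Therefore $N/T$ is not bad, and in particular $N\ne T$. Any element of $N\setminus T$ has annihilator exactly $\mathfrak p$, so $\mathfrak p$ is an associated prime of $M$.

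Finally, $N/T$ is finitely generated and torsion-free over $R/\mathfrak p$, so it embeds in $(R/\mathfrak p)^e$ for some $e$. Hence $R/\mathfrak p$ is not bad. ∎

## Appendix: proof of the Fact

This is a standard argument. Let $y_1,\dots,y_n$ generate the field $F$ as a ring. Choose a maximal subfamily that is algebraically independent over the prime field, and let $B$ be the subring it generates. Then $B$ is a polynomial ring, possibly in no variables, over $\mathbb Z$ or $\mathbb F_p$.

Each $y_i$ is a root of a nonzero polynomial over $B$. Let $g\ne0$ be the product of the leading coefficients of these polynomials. Then $F$ is a finitely generated module over $B[1/g]$, and so is integral over it. For nonzero $u\in B$, take a monic equation for $1/u$ over $B[1/g]$, of degree $e$ say. Multiplying it by $u^{e-1}$ shows that $1/u\in B[1/g]$. Thus every nonzero $u\in B$ divides a power of $g$ in $B$.

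Suppose that $B\ne\mathbb F_p$. Let $h=3$ if $B=\mathbb Z$, and let $h$ be one of the variables otherwise. Then $u=1+gh$ is a nonzero nonunit of $B$. But $u$ divides a power of $gh=u-1$, so it divides $1$, a contradiction. Hence $B=B[1/g]=\mathbb F_p$, and $F$ is finite. ∎
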